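# FPT Approximation within and beyond Treewidth: Capacitated Vertex Cover, Target Set Selection and Vector Dominating Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu and Lin (ISAAC 2023) proved that capacitated vertex cover has a $(1+o(1))$-approximation FPT algorithm parameterized by treewidth. We show that small treewidth is not needed. The problem has an FPT approximation scheme parameterized by the order of an excluded clique minor, and an efficient polynomial-time approximation scheme on every graph class of polynomial expansion. No capacity is violated. We also determine, under ETH, the best FPT approximation ratio in terms of the treewidth $w$ for all three problems studied by Chu and Lin. For capacitated vertex cover and vector dominating set it is $1+n^{-\Theta(1/w)}$. For target set selection, where the previous ratio was linear in $w$, it is $w^{(1\pm o(1))/\log\log w}$. This answers their question on target set selection.

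## 1 Introduction

We study three problems that ask for a smallest vertex set meeting a counting requirement at every vertex. In capacitated vertex cover (CVC), each edge must be assigned to a selected endpoint, and a vertex $v$ accepts at most $c(v)$ edges. In target set selection (TSS), the selected vertices start active, a vertex $v$ becomes active once it has $t(v)$ active neighbors, and all vertices must end up active. In vector dominating set (VDS), every unselected vertex $v$ needs $t(v)$ selected neighbors.

In polynomial time, CVC can be approximated within a factor of $2$ [17, 26], while TSS is hard to approximate within any polylogarithmic factor [8]. Small treewidth does not make these problems easy, since all three are W[1]-hard for this parameter [5, 11, 20].

Lampis [19] gave FPT approximation schemes on tree decompositions that may slightly violate capacities and thresholds. Chu and Lin [9] obtained feasible solutions. Their main theorem approximates CVC within $1+O(1/(w^2\log n))$ in time $(w\log n)^{O(w)}n^{O(1)}$ on graphs of treewidth $w$. Beyond bounded treewidth, Becker [4] gave a scheme for planar graphs with bounded capacities. Recently, Lampis and Vasilakis [21] removed the bound on the capacities and obtained a scheme for planar graphs running in time $(1/\epsilon)^{O(1/\epsilon)}n^{O(1)}$.

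Our first theorem covers both families of graphs and many more. Say that $G$ has *$(a,b)$-expansion* if, for all $r\ge0$, every depth-$r$ minor of $G$ has at most $a(r+1)^b$ edges per vertex.

**Theorem 1.** *Fix $b\ge 0$. Given $a\ge1$, $\epsilon\in(0,1/2]$ and a CVC instance $I$ whose graph has $(a,b)$-expansion, one can deterministically find a feasible solution of size at most $(1+\epsilon)\,opt(I)$ in time $2^{(a/\epsilon)^{O(1)}}n^{O(1)}$. The exponent of $n$ is an absolute constant.*

Taking $\epsilon=(\log n)^{-\gamma}$ for a small constant $\gamma>0$ gives ratio $1+o(1)$ in time $2^{a^{O(1)}}n^{O(1)}$. Graphs of treewidth $w$ have $(w,0)$-expansion, and $K_h$-minor-free graphs have $(O(h\sqrt{\log h}),0)$-expansion [25]. More generally, the theorem applies to every subgraph-closed class with balanced separators of size $O(n^{1-\delta})$ for some $\delta>0$ [14]. On planar graphs, the specialized algorithm of [21] remains faster.

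For the parameter treewidth we find the optimal ratios. For VDS, the ratio in [9] is $1+1/(w\log\log n)^{\Omega(1)}$, with running time $2^{O(w^5\log w\log\log n)}n^{O(1)}$.

**Theorem 2.** *Given a tree decomposition of width $w$, CVC and VDS can be approximated within $1+n^{-1/w}$ in time $w^{O(w)}n^{O(1)}$. Assuming ETH, neither problem has an FPT algorithm with ratio $1+n^{-g(w)/w}$ for any computable function $g$ tending to infinity.*

The algorithms for Theorem 2 stay close to those of [9], and the lower bound is a padding argument. TSS needs a different method. Chu and Lin achieve ratio $1+(w+1)/(C+1)$ in time $n^{C+O(1)}$, which gives ratio $\Theta(w)$ in FPT time. They ask whether ratio $1+o(1)$ is possible, and note that a constant ratio had not been excluded. The answer lies strictly between constant and polynomial in $w$.

**Theorem 3.** *Given a tree decomposition of width $w$, TSS can be approximated within $w^{(1+o(1))/\log\log w}$ in time $2^{2^{O(w)}}n^{O(1)}$.*

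**Theorem 4.** *Assume ETH and fix $\delta>0$. No FPT algorithm approximates TSS within $w^{(1-\delta)/\log\log w}$ for all large $w$, even if a tree decomposition of width $w$ is given.*

**Open problems and future work.** We do not know whether CVC can be approximated within $1+\epsilon$ in time $2^{O(w)}n^{O(1)}$ for every fixed $\epsilon$. It would also be interesting to reduce the double exponential in Theorem 3 and to extend Theorem 1 to VDS.

### 1.1 Overview of our techniques

**Capacitated Vertex Cover.** We replace the capacities by a penalty that leaves the optimum unchanged and increases by at most two when one edge is reassigned. We may then *freeze* a few edges to their assignment in a $2$-approximate solution. Baker's technique [1] would now ask for a random edge set, containing each edge with small probability, whose removal leaves bounded treewidth. For polynomial expansion this would follow from a conjecture of Dvořák [12], which to our knowledge is open. The known methods [13, 24] leave treewidth polylogarithmic in $n$, which is too large.

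We therefore first reduce the instance to size linear in the optimum. We then freeze the edges at all vertices in one range of degrees. The low-degree vertices can be cut into small pieces, and the high-degree vertices are so few that a linear program can enforce their capacities. Inside a piece, treewidth polylogarithmic in the size of the piece is small enough.

**Target Set Selection.** A partial solution affects the rest of the graph through $O(w)$ counters. Rounding them is unsafe, because one missing neighbor can stop the activation process. Instead we use the fact that the union of two partial solutions dominates both. Any list of partial solutions can be replaced by $f(w)\log n$ such unions, at the price of doubling their sizes. Between two doublings, our recursion divides either the solution size by $C$ or the size of the subproblem by $n^{1/C}$. This gives about $C+\log_C w$ doublings. The lower bound composes a gadget with gap almost $2$ with itself.

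### 1.2 Organization of the Paper

Section 2 fixes notation. Section 3 gives two reductions for CVC, and Section 4 proves Theorem 1. Section 5 contains the algorithms for TSS and VDS, and Section 6 the lower bounds. Appendix A proves a decomposition lemma, and Appendix B gives the CVC algorithm of Theorem 2.

## 2 Preliminaries

### 2.1 Basic Notations

Graphs are simple, $n=|V(G)|$, and logarithms have base $2$. We write $E[S]$ for the edges inside $S$, $E[S,S']$ for the edges between $S$ and $S'$, and $\deg_S(v)=|N(v)\cap S|$. A *depth-$r$ minor* is obtained from a subgraph by contracting disjoint connected subgraphs of radius at most $r$.

In an orientation $O$, the indegree and outdegree of $v$ are $D^-_O(v)$ and $D^+_O(v)$. The *support* of $O$ is the set of vertices of positive indegree. We use the standard estimate $(\log n)^x\le x^{O(x)}n$ for $x\ge2$.

### 2.2 Problems

**Capacitated Vertex Cover.** Given $c:V\to\mathbb N$, an orientation $O$ is feasible if $D^-_O(v)\le c(v)$ for all $v$. Its size is the size of its support. A flow computation decides whether a feasible orientation exists, and we assume that one does.

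**Target Set Selection.** Given $t:V\to\mathbb N$, a set $S$ is a *target set* if $V$ has a linear order in which every $v\notin S$ has at least $t(v)$ earlier neighbors.

**Vector Dominating Set.** Given $t:V\to\mathbb N$, a set $S$ is a solution if $\deg_S(v)\ge t(v)$ for all $v\notin S$.

In each case $opt$ denotes the minimum size of a solution.

### 2.3 Tree Decomposition

We use the notation of [9]. In a rooted tree decomposition $(T,\mathcal X)$, node $\alpha$ has bag $X_\alpha$ and subtree $T_\alpha$. Let $V_\alpha$ be the union of the bags of $T_\alpha$, and let $Y_\alpha=V_\alpha\setminus X_\alpha$. Every edge leaving $Y_\alpha$ ends in $X_\alpha$. We may assume that the width bound $w$ is at least $4$.

A *nice* decomposition has $O(wn)$ nodes, each a leaf, introducing, forgetting or join node. Its root and leaves have empty bags. Every vertex is forgotten at exactly one node, and $Y_\alpha$ consists of the vertices forgotten in $T_\alpha$.

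**Fact 5.** *Let a rooted tree have nonnegative node weights of total $W$, and let $s>0$. One can find at most $W/s$ nodes whose removal leaves components of weight at most $s$. Closing a node set under lowest common ancestors (LCA) at most doubles its size.*

For the first statement, repeatedly take a lowest node whose remaining subtree has weight above $s$, and discard that subtree. The second statement is standard.

## 3 Two Reductions for CVC

### 3.1 Replacing Capacities by Penalties

For any orientation $O$, feasible or not, define
$$\Phi(O)=\sum_{v\in V}\phi_v(D^-_O(v)),\qquad \phi_v(x)=\min\{x,1\}+\max\{0,x-c(v)\}.$$
If $O$ is feasible, then $\Phi(O)$ is its size. Since $0\le\phi_v(x+1)-\phi_v(x)\le2$, reversing one edge increases $\Phi$ by at most $2$. The following augmenting path argument is of the kind used in [9, 10].

**Lemma 6.** *Any orientation $O$ can be turned in polynomial time into a feasible orientation of size at most $\Phi(O)$.*

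*Proof.* Suppose $D_O^-(v)>c(v)$, and let $U$ be the set of vertices with a directed path to $v$, including $v$. No edge enters $U$, so $\sum_{u\in U}D^-_O(u)=|E[U]|$. This is at most $\sum_{u\in U}c(u)$, because the instance is feasible. Hence some $u\in U$ has $D^-_O(u)<c(u)$.

Reverse a path from $u$ to $v$. The total excess over the capacities drops by one and the support grows by at most one, so $\Phi$ does not increase. Repeat until no excess remains. ∎

### 3.2 A Core of Linear Size

Let $G$ have $(a,b)$-expansion and put $d=\lceil a2^b\rceil$. Subgraphs and depth-$1$ minors of $G$ have at most $d$ edges per vertex. Using the polynomial-time $2$-approximation of [17, 26], fix a feasible orientation $O_0$ whose support $A$ satisfies $|A|\le2\,opt$. The matching step in the next proof follows Bodlaender, Jansen and Kratsch [7].

**Lemma 7.** *In time $2^{O(d)}n^{O(1)}$ one can find $B\supseteq A$ with $|E[B]|\le K\cdot opt$, where $K=2^{O(d^3)}/\epsilon$, such that some feasible orientation $O^*$ of size at most $(1+\epsilon)opt$ has its support in $B$.*

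*Proof.* Let $L=3d/\epsilon$, and let $A'$ be the set of vertices of $A$ with degree above $L$. Put
$$U=\{u\notin A:\deg(u)\le2d,\ N(u)\subseteq A'\}.$$
For each nonempty set $Q$ contained in the neighborhood of some vertex of $U$, create $\min_{v\in Q}\deg_A(v)$ *requests* labeled $Q$. Join each of them to all $u\in U$ with $Q\subseteq N(u)$ and $|Q|\le c(u)$. Compute a maximum matching in this bipartite graph, and let $U'$ be the set of matched vertices of $U$. Set $B=(V\setminus U)\cup U'$.

*Size of $B$.* The set $V\setminus A$ is independent. If $x$ of its vertices have degree above $2d$, then $2dx\le d(|A|+x)$, so $x\le|A|$. Thus $|V\setminus U|\le(L+2)|A|$.

Let $J$ be the graph on $A$ joining two vertices when they have a common neighbor in $U$. Given a subgraph $J'$ of $J$, choose such a neighbor for each of its edges. No vertex is chosen for more than $2d^2$ edges. For each chosen vertex, keep one of the edges it was chosen for, and contract the vertex into an endpoint of that edge. This gives a depth-$1$ minor of $G$ on $V(J')$, so $|E(J')|\le2d^3|V(J')|$.

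Hence $A$ has an order in which each vertex has at most $4d^3$ later neighbors in $J$. Labels are cliques of $J$, so each vertex is the first element of at most $2^{4d^3}$ labels. The number of requests, and therefore $|U'|$, is at most
$$2^{4d^3}\sum_{v\in A}\deg_A(v)\le2^{4d^3}\cdot2d|A|.$$
Since $|E[B]|\le d|B|$, we can take $K=2d(L+2+2d\cdot2^{4d^3})$.

*Existence of $O^*$.* Let $S$ be the support of an optimal solution. All neighbors of a vertex in $A'\setminus S$ lie in $S$, so $L|A'\setminus S|\le d|A\cup S|\le3d\cdot opt$. Thus $|S\cup A'|\le(1+\epsilon)opt$.

Among the feasible orientations with support in $S\cup A'$, let $O$ have the fewest edges entering $U$. Suppose $v$ sends an edge to $U$. Then $v\in A'$ and $D^-_O(v)=c(v)$, since otherwise we could reverse that edge. Feasibility of $O_0$ gives $c(v)\ge\deg(v)-\deg_A(v)$. Therefore $D_O^+(v)\le\deg_A(v)$.

It follows that the vertices of $U$ in the support of $O$ can be matched to distinct requests labeled with their in-neighborhoods. By the Mendelsohn–Dulmage theorem, a single matching covers both these requests and $U'$. It covers no other vertex of $U$, because $|U'|$ is the maximum size of a matching.

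For each of these requests, give its new partner in $U'$ exactly the label of the request as its in-neighborhood. Direct all other edges at $U$ toward $A$. Every vertex of $A$ keeps its outdegree, and hence its indegree. The resulting orientation $O^*$ is feasible, has the same size as $O$, and has its support in $B$. ∎

Let $\Delta$ be the set of edges on which $O^*$ and $O_0$ differ. Each such edge joins $A$ to the support of $O^*$. Hence
$$\Delta\subseteq E[B]\qquad\text{and}\qquad|\Delta|\le4d\cdot opt.\tag{1}$$

## 4 Approximation Algorithm for CVC

The algorithm does not know $\Delta$, so it uses edge sets that are spread evenly. The next lemma adapts the separator algorithm of Plotkin, Rao and Smith [24]; see Dvořák [13] for vertex deletion. It is proved in Appendix A. In this section, hidden constants may depend on $b$, except in the exponent of $n$.

**Lemma 8.** *Let $G$ be an $n$-vertex graph with $(a,b)$-expansion, and let $p\in(0,1/2]$. In time $(n/p)^{O(1)}$ one can compute a nonempty list of edge sets such that each edge lies in at most a $p$ fraction of them. For each listed set $F$, one also obtains a tree decomposition of $G-F$ with bags of size $(a\log(2n)/p)^{O(1)}$.*

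By averaging, for every edge set $\Delta'$ some listed $F$ satisfies $|F\cap\Delta'|\le p|\Delta'|$.

### 4.1 Definition of the Pieces

Put $m=|E[B]|$ and $\theta=\epsilon/K$, so that $\theta m\le\epsilon\cdot opt$. In the steps below, degrees are taken in $G[B]$.

1. Apply Lemma 8 to $G[B]$ with $p=\theta$. Let $F_1$ be the smallest listed set, so $|F_1|\le\theta m$. Let $\tau\ge1$ be the bound on the bag size in the decomposition of $G[B]-F_1$.

2. Put $\Lambda=\tau/\theta^2$ and $q=\lceil d/\epsilon\rceil$. Run the rest of the algorithm for each $D\in\{1,\Lambda,\dots,\Lambda^{q-1}\}$. Call a vertex of $B$ *low* if its degree is at most $D$, a *hub* if its degree exceeds $\Lambda D$, and *middle* otherwise. Let $H$ be the set of hubs. Let $F_2$ consist of the edges of $G[B]$ with a middle endpoint.

3. Put $s=\tau D/\theta$. Assign each low vertex, with its degree as weight, to one node whose bag contains it. By Fact 5, remove at most $2m/s$ nodes so that each remaining subtree has weight at most $s$. Let $F_3$ consist of the edges of $G[B]$ at low vertices of the removed bags. Then $|F_3|\le(2m/s)\tau D=2\theta m$.

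The edges of $E[B]\setminus(F_1\cup F_2\cup F_3)$ are *free*. All other edges of $G$ are *frozen* and are oriented as in $O_0$. Let $\ell(v)$ be the number of frozen edges entering $v$.

Consider the graph formed by the low vertices and the free edges between them. Each of its components $G_P$ defines a *piece* $P$, whose edge set $E_P$ consists of all free edges with an endpoint in $G_P$. Each free edge between two hubs is a further piece, with $G_P$ empty. The sets $E_P$ partition the free edges.

A component $G_P$ with an incident free edge avoids the removed bags, so all its vertices were assigned to one remaining subtree. Also $|H|\le2m/(\Lambda D)$. Consequently
$$|V(G_P)|\le s,\qquad|E_P|\le s,\qquad s|H|\le2\theta m\le2\epsilon\cdot opt.\tag{2}$$

Apply Lemma 8 to each $G_P$ with $p=\epsilon/d$, using the list $(\emptyset)$ if $G_P$ has no edges. A *configuration* of $P$ is an orientation of $E_P$ that agrees with $O_0$ on at least one listed set. One configuration per piece, together with the frozen edges, forms an orientation of $G$. We call such orientations *admissible*.

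**Lemma 9.** *For some $D$ there is an admissible orientation $O'$ with $\Phi(O')\le(1+31\epsilon)opt$.*

*Proof.* A vertex is middle for at most one value of $D$. By (1), some $D$ therefore gives $|F_2\cap\Delta|\le2|\Delta|/q\le8\epsilon\cdot opt$.

In each piece, choose a listed set containing at most an $\epsilon/d$ fraction of $\Delta\cap E(G_P)$. The union $F_4$ of these sets satisfies $|F_4\cap\Delta|\le4\epsilon\cdot opt$.

Obtain $O'$ from $O^*$ by orienting $F_1\cup\dots\cup F_4$ as in $O_0$. It is admissible because $\Delta\subseteq E[B]$. We reversed at most $(1+8+2+4)\epsilon\cdot opt$ edges, each at a cost of at most $2$. ∎

### 4.2 Choosing the Configurations

For a configuration $\sigma$ of $P$, let $\mathrm{cost}(\sigma)=\sum_{u\in V(G_P)}\phi_u(\ell(u)+D^-_\sigma(u))$. Let $\Phi_0$ be the sum of $\phi_v(\ell(v))$ over all vertices of $G$ that are neither low nor hubs. These vertices have no free edges. Consider the following linear program in nonnegative variables.
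$$\begin{aligned}
\text{minimize}\quad&\Phi_0+\sum_{P,\sigma}\mathrm{cost}(\sigma)\,x_{P,\sigma}+\sum_{v\in H}y_v\\
\text{subject to}\quad&\sum_\sigma x_{P,\sigma}=1&&\text{for each piece }P,\\
&\ell(v)+\sum_{P,\sigma}D^-_\sigma(v)\,x_{P,\sigma}\le c(v)+y_v&&\text{for each }v\in H.
\end{aligned}$$
Its optimum $LP$ is at most $\Phi(O')$ for every admissible $O'$. We solve and round it in the manner of Karmarkar and Karp [18].

**Lemma 10.** *A basic optimal solution yields an orientation $O$ with $\Phi(O)\le LP+4\epsilon\cdot opt$.*

*Proof.* A basic solution has at most as many nonzero variables as there are pieces and hubs. Each piece has at least one, so at most $|H|$ pieces have more than one.

In each piece, take the cheapest configuration with a nonzero variable. The low vertices then cost no more than in the linear program. The indegrees of the hubs exceed their fractional values by at most $s|H|$ in total. Each hub also pays at most $1$ for belonging to the support. Hence $\Phi(O)\le LP+(s+1)|H|$, and (2) finishes the proof. ∎

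**Lemma 11.** *A basic optimal solution can be found in time $2^{(a/\epsilon)^{O(1)}}n^{O(1)}$.*

*Proof.* The dual has one variable per piece and a price $\pi_v\in[0,1]$ per hub. Separating the dual amounts to minimizing $\mathrm{cost}(\sigma)+\sum_{v\in H}\pi_vD^-_\sigma(v)$ over the configurations of each piece. With polynomially many such calls, the ellipsoid method finds polynomially many primal columns with the same optimum [15]. We compute a basic optimal solution on these columns.

To separate, try each listed set $F$ of the piece and orient it as in $O_0$. The edges between a low vertex $u$ and the hubs affect only the cost of $u$ and the price term. For each possible indegree $x$ of $u$ in $G_P-F$, we optimize these edges by sorting their prices. Call the resulting total $\psi_u(x)$.

It remains to minimize $\sum_u\psi_u(D^-(u))$ over the orientations of $G_P-F$. This graph has maximum degree at most $D$ and bags of size $\tau'=(a\log(2s)/\epsilon)^{O(1)}$. The usual dynamic program, which stores the current indegree of each bag vertex, takes time $(D+1)^{O(\tau')}$ times a polynomial.

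Finally, $D\le s\le\Lambda^q$ and $\log\Lambda=O(\log\log n+d^3+\log(1/\epsilon))$. For a constant $\kappa$ depending only on $b$, and for $n\ge4$, we get
$$(D+1)^{O(\tau')}\le2^{((a/\epsilon)\log\log n)^\kappa}\le2^{(a/\epsilon)^{2\kappa}}\cdot2^{(\log\log n)^{2\kappa}}.$$
The last factor is $O(n)$. ∎

*Proof of Theorem 1.* Take the orientation with the smallest $\Phi$ over all values of $D$, and apply Lemma 6. By Lemmas 9 and 10, the result is feasible and has size at most $(1+35\epsilon)opt$. The running time follows from Lemmas 7, 8 and 11. Replacing $\epsilon$ by $\epsilon/35$ proves the theorem. ∎

## 5 Approximation Algorithms for TSS and VDS

### 5.1 The Algorithm Framework

A *$(\rho,\ell)$-oracle* receives an instance with a tree decomposition of width at most $w$. It either returns a solution of size at most $\rho\cdot opt$, or correctly reports that $opt>\ell$. Chu and Lin [9] proved the next lemma for $\rho=1$, and their argument extends directly.

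**Lemma 12.** *For TSS and VDS, polynomially many calls to a $(\rho,\ell)$-oracle give approximation ratio $\rho+(w+1)/(\ell+1)$.*

*Proof.* For $U\subseteq V$, let $I[U]$ be the instance on $G[U]$ with thresholds $\max\{0,t(v)-|N(v)\setminus U|\}$. If $S^*$ is optimal for $I$, then $S^*\cap U$ solves $I[U]$.

Call the oracle on $I[Y_\alpha]$ for each node $\alpha$ of a nice decomposition. If it returns a solution at the root, we are done. Otherwise let $\alpha$ be a lowest node at which it reports $opt>\ell$. This node is not a leaf. Its children $\alpha_i$ have a common bag $X$, and the oracle returned solutions $S_i$ for them.

Put $F=X\cup\bigcup_iY_{\alpha_i}$. Output $X\cup\bigcup_iS_i$ together with a recursively computed solution of $I[V\setminus F]$. The output is a solution, because $X$ separates the sets $Y_{\alpha_i}$ and $V\setminus F$ from one another.

Since $Y_\alpha\subseteq F$, we have $|S^*\cap F|\ge\ell+1$. Also $\sum_i|S_i|\le\rho|S^*\cap F|$ and $|X|\le w+1$. The claimed ratio thus holds on $F$, and induction gives it on $V\setminus F$. ∎

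*Proof of Theorem 2 (algorithm for VDS).* Capping all thresholds at $\ell+1$ does not change the solutions of size at most $\ell$. The capped instance is solved in time $(\ell+2)^{O(w)}n^{O(1)}$ by storing, for each bag vertex, whether it is selected and its capped number of selected neighbors. This gives a $(1,\ell)$-oracle. Take $\ell=\lceil(w+1)n^{1/w}\rceil$. ∎

For TSS we now build a $(\rho,w)$-oracle.

### 5.2 Regions

Fix a nice decomposition with $\nu=O(wn)$ nodes. A *region* $R$ is a node set of the form $V(T_\alpha)$, or $V(T_\alpha)\setminus V(T_\beta)$ with $\beta$ a proper descendant of $\alpha$. Its *boundary* $Z_R$ is $X_\alpha$ or $X_\alpha\cup X_\beta$, respectively. Let $V_R$ be the set of vertices forgotten in $R$, and put $V_R^\circ=V_R\setminus Z_R$. Every edge leaving $V^\circ_R$ ends in $Z_R$.

A *skeleton* of $R$ is an LCA-closed set $M\subseteq R$ that contains the parent of $\beta$, if $\beta$ exists. Its *parts* are the components of $T[R]-M$ and the singletons formed by the forgetting nodes of $M$.

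If a node of a component has a child outside the component, that child lies in $M$. Each component has at most one such child, since the LCA of two would lie in the component. So each component is a region and has at most two neighbors in $M$. The singleton parts are regions too. There are at most $3|M|+1$ parts $R'$, and their sets $V_{R'}$ partition $V_R$.

Fix an integer $C$ with $2\le C\le w$, and put $\lambda=\lceil\nu^{1/C}\rceil$. By Fact 5, each region $R$ has a skeleton $M_R$ of size at most $2\lambda+2$ whose components have at most $|R|/\lambda$ nodes. Fix one such $M_R$. A skeleton $M$ is *short* if $M\subseteq M_R$ and $|M|\le4C+2$.

**Lemma 13.** *For every $S\subseteq V_R$ there is a short skeleton each of whose parts $R'$ satisfies $|R'|\le\max\{1,|R|/\lambda\}$ or $|S\cap V_{R'}|\le|S|/C$.*

*Proof.* By Fact 5, there is a set $M_S$ of at most $C$ nodes such that each component of $T[R]-M_S$ forgets at most $|S|/C$ vertices of $S$. For each $\gamma\in M_S$, select $\gamma$ if it lies in $M_R$. Otherwise select the at most two nodes of $M_R$ adjacent to the component of $T[R]-M_R$ containing $\gamma$. Add the parent of $\beta$, if it exists, and close under LCA. The result $M$ is a short skeleton.

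A component of $T[R]-M$ that meets $M_S$ is a component of $T[R]-M_R$, so it satisfies the first bound. So do the singleton parts. A component that avoids $M_S$ satisfies the second bound. ∎

### 5.3 Representing Partial Solutions by Pairs

A family $\mathcal F$ of subsets of $V_R$ *represents* $S\subseteq V_R$ if the following holds. Whenever $W\subseteq V\setminus V_R$ and $S\cup W$ is a target set, some $S'\in\mathcal F$ makes $S'\cup W$ a target set.

We use a weak algorithmic form of the box covering theorem of Bárány and Lehel [2]. A pair of vectors $x,y$ *covers* $z$ if $z_i\le\max\{x_i,y_i\}$ for all $i$.

**Lemma 14.** *Given $N$ vectors in $\mathbb Z^r$, one can find in polynomial time $2^{2^{O(r)}}\log(N+1)$ pairs of them, with repetition allowed, that together cover all $N$ vectors.*

*Proof.* Let $\mu=2^{2^r}+1$. By the Erdős–Szekeres theorem, any sequence of $x^2+1$ numbers has a weakly monotone subsequence of length $x+1$. Applying this once per coordinate shows that any $\mu$ vectors contain a triple that is monotone in every coordinate. The outer two vectors of the triple cover the middle one.

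Suppose $N'\ge\mu$ vectors are still uncovered. By double counting, they contain at least $\binom{N'}3/\binom\mu3$ such triples. So some pair covers at least $N'/\mu^3$ of them, counting the pair itself. Choosing such pairs greedily leaves fewer than $\mu$ vectors after $O(\mu^3\log N)$ steps. Pair each remaining vector with itself. ∎

**Lemma 15.** *Given a list $\mathcal L$ of subsets of $V_R$, one can compute in time $2^{2^{O(w)}}(n+|\mathcal L|)^{O(1)}$ a family of at most $2^{2^{O(w)}}\log n$ sets that represents every member of $\mathcal L$. Each set in the family is a union of two members of $\mathcal L$.*

*Proof.* Write $Z=Z_R$. For $S\subseteq V_R$ and $P\subseteq Z$, let $\mathrm{cl}(S,P)$ be the smallest set $Q$ with $S\cap V_R^\circ\subseteq Q\subseteq V_R^\circ$ that contains every $u\in V_R^\circ$ with $\deg_{Q\cup P}(u)\ge t(u)$.

For a linear order $\pi$ of $Z$, let $P_z$ be the set of predecessors of $z$. The *$\pi$-profile* of $S$ is the vector consisting of

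- the indicator of $z\in S$, for each $z\in Z$;
- the number $|N(z)\cap\mathrm{cl}(S,P_z)|$, for each $z\in Z$;
- the number $|\mathrm{cl}(S,Z)|$.

It has at most $4w+5$ coordinates, all in $\{0,\dots,n\}$ and all monotone in $S$. For each $\pi$, keep one member of $\mathcal L$ per profile, apply Lemma 14, and output the union of each chosen pair. The size and time bounds follow. For every $S\in\mathcal L$ and every $\pi$, some output set has a $\pi$-profile at least that of $S$ in all coordinates.

Now let $S\cup W$ be a target set, witnessed by an order $\prec$. Let $\pi$ be the restriction of $\prec$ to $Z$, and let $S'$ be an output set as above. Induction along $\prec$ shows that $\mathrm{cl}(S,P_z)$ contains all vertices of $V_R^\circ$ preceding $z$, and that $\mathrm{cl}(S,Z)=V_R^\circ$.

We show, again by induction along $\prec$, that $S'\cup W$ activates every $v\notin V_R^\circ$. This is clear for $v\in W$. If $v\in S$, then $v\in Z$, so $v\in S'$. Otherwise $v$ has at least $t(v)$ earlier neighbors, and those outside $V_R^\circ$ are activated by induction.

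Suppose $x>0$ of the earlier neighbors lie in $V_R^\circ$. Then $v\in Z$, and these neighbors lie in $\mathrm{cl}(S,P_v)$. The set $P_v$ is activated by induction, and hence so is $\mathrm{cl}(S',P_v)$. By the choice of $S'$, this set contains at least $x$ neighbors of $v$. Thus $v$ is activated.

In particular, all of $Z$ is activated. The last coordinate of the profile gives $\mathrm{cl}(S',Z)=V_R^\circ$, so $S'\cup W$ is a target set. ∎

### 5.4 Definition of the Tables

Let $q_0=\lfloor\log_Cw\rfloor+1$. For integers $0\le p\le C$, $0\le q\le q_0$ and $0\le j\le w$, we define a family $\mathcal F_{p,q}(R,j)$ of subsets of $V_R$ whenever $|R|\le\lambda^p$ and $j<C^q$.

**Expected Properties.**

(A) $\mathcal F_{p,q}(R,j)$ represents every $S\subseteq V_R$ with $|S|\le j$.

(B) Every member of $\mathcal F_{p,q}(R,j)$ has size at most $2^{p+q}j$.

**Recursive Rules.** If $p=0$ or $q=0$, take all subsets of $V_R$ of size at most $j$. There are at most two. Otherwise, enumerate

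1. a short skeleton of $R$, with parts $R_1,\dots,R_s$;
2. integers $j_i\ge0$ with $\sum_ij_i\le j$;
3. pairs $(p_i,q_i)\in\{(p-1,q),(p,q-1)\}$ for which $\mathcal F_{p_i,q_i}(R_i,j_i)$ is defined;
4. sets $S_i\in\mathcal F_{p_i,q_i}(R_i,j_i)$.

Let $\mathcal L$ list all the resulting unions $\bigcup_iS_i$. Then $\mathcal F_{p,q}(R,j)$ is the output of Lemma 15 on $\mathcal L$.

**Lemma 16.** *The tables satisfy (A) and (B), and they can be computed in time $2^{2^{O(w)}}n^{O(1)}$.*

*Proof.* We use induction on $p+q$. The base cases are immediate. Members of $\mathcal L$ have size at most $2^{p+q-1}j$, which gives (B).

For (A), let $S\cup W$ be a target set. Take the skeleton from Lemma 13 and put $j_i=|S\cap V_{R_i}|$. Each part satisfies $|R_i|\le\lambda^{p-1}$ or $j_i<C^{q-1}$, so one of its two tables is defined. Using (A) for that table, replace $S\cap V_{R_i}$ by one of its members while keeping a target set. We can do this for $i=1,\dots,s$ in turn, because the sets $V_{R_i}$ are disjoint. The union of the replacements lies in $\mathcal L$, and Lemma 15 gives (A).

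There are at most $(2\lambda+3)^{4C+2}=2^{O(C)}\nu^{O(1)}$ short skeletons, each with $s\le12C+7$ parts. Hence
$$|\mathcal L|\le\nu^{O(1)}\bigl(2^{2^{O(w)}}\log n\bigr)^{O(C)}\le2^{2^{O(w)}}n^{O(1)}.$$
The number of tables is polynomial. ∎

*Proof of Theorem 3.* Put $\rho=2^{C+q_0}$. Find the least $j\le w$ for which $\mathcal F_{C,q_0}(V(T),j)$ contains a target set, and return that set. If there is no such $j$, then $opt>w$ by (A). Otherwise $j\le opt$, again by (A), and the returned set has size at most $\rho\cdot opt$ by (B).

This is a $(\rho,w)$-oracle, so Lemma 12 gives ratio $\rho+1$. With $C=\max\{2,\lceil\log w/(\log\log w)^2\rceil\}$ we have
$$\log\rho\le C+1+\frac{\log w}{\log C}=(1+o(1))\frac{\log w}{\log\log w}.\qquad∎$$

## 6 Lower Bounds

### 6.1 Capacitated Vertex Cover and Vector Dominating Set

*Proof of Theorem 2 (lower bound).* Under ETH, CVC has no exact algorithm with running time $f(w)N^{o(w)}$ on $N$-vertex graphs, even when $w$ is the tree-depth [21]. The same holds for deleting the fewest vertices to reach a given maximum degree $\Delta_0$ [20]. That problem is VDS with $t(v)=\max\{0,\deg(v)-\Delta_0\}$.

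Add isolated vertices, with threshold $0$ for VDS, until there are $n=N^{\lceil2w/g(w)\rceil}$ vertices. Then $n^{-g(w)/w}\cdot opt\le1/N<1$. An FPT algorithm with the stated ratio would therefore be exact, and would run in time $f(w)N^{o(w)}$. ∎

### 6.2 Target Set Selection

We start from a theorem of Guruswami, Lin, Ren, Sun and Wu.

**Theorem 17 ([16]).** *Assume ETH. There is $\epsilon_0>0$ such that the following task cannot be done in time $f(k)N^{O(k^{1-\eta})}$ for any computable $f$ and constant $\eta>0$. Given a satisfiable binary CSP with $k$ variables, $m=O(k)$ constraints and alphabet $\{0,\dots,N-1\}$, find an assignment satisfying at least $(1-\epsilon_0)m$ constraints.*

Call such an assignment *good*. Fix a constant $\eta\in(0,1)$ such that $1/\eta$ is an integer and $1-\delta<(1-\eta)\log(2-\eta)$. Put $K=m/\eta$.

For a large constant $s$, there are $K$ tuples of $s$ constraints such that any $\eta K$ of the tuples together contain at least $(1-\epsilon_0)m$ distinct constraints. Indeed, independent uniform tuples fail with probability at most $2^m2^K(1-\epsilon_0)^{sm}<1$. We find such tuples by exhaustive search, in time depending only on $k$.

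**The base circuit.** In our circuits, a gate is true when a sum of its arguments, with nonnegative integer weights, reaches a positive integer threshold. A circuit *accepts* a set of inputs if its output is true when exactly these inputs are true.

The circuit $\Gamma_1$ has an input $x_{i,\sigma}$ for each tuple $i$ and each assignment $\sigma$ to its variables that satisfies its constraints. It has the gates
$$\sum_\sigma x_{i,\sigma}\ge1\qquad\text{and}\qquad\sum_\sigma\sigma(u)\,x_{i,\sigma}+\sum_\sigma(N-\sigma(u))\,x_{j,\sigma}\ge N.$$
The first is present for each $i$. The second is present for each ordered pair $i\ne j$ and each variable $u$ shared by the two tuples. The output is the conjunction of these $O(K^2)$ gates. Complementary weights of this kind appear in [5]. Lokshtanov et al. [22] prove a related gap of $2-\epsilon$ for multidimensional knapsack.

**Composition.** Obtain $\Gamma_h$ from $\Gamma_1$ by replacing each input with the output of a private copy of $\Gamma_{h-1}$. Composition is a standard way to amplify gaps for monotone problems; compare [8, 23].

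**Lemma 18.** *$\Gamma_h$ accepts a set of $K^h$ inputs. From any accepted set of size at most $((2-\eta)K)^h$, a good assignment can be found in time polynomial in the size of $\Gamma_h$.*

*Proof.* A satisfying assignment selects one input per tuple, and $\Gamma_1$ accepts this set. The first claim follows by induction.

An accepted set of $\Gamma_1$ has an input in every tuple. If its size is at most $(2-\eta)K$, then at least $\eta K$ tuples have exactly one. For two such tuples, the gates for the two orders force their assignments to agree on shared variables. Any common extension of these assignments is good.

For $h>1$, the accepting copies of $\Gamma_{h-1}$ form an accepted set of $\Gamma_1$. If there are at most $(2-\eta)K$ of them, we are done. Otherwise one of them has at most $((2-\eta)K)^{h-1}$ true inputs, and we recurse. ∎

**Lemma 19.** *Let $r=(2K)^h$. In time $(KN)^{O(h)}$ one can build a TSS instance with $opt\le K^h$ and a tree decomposition of width $O(rK^2)$. Any target set $S$ with $|S|<r$ yields, in polynomial time, an accepted set of $\Gamma_h$ of size at most $|S|$.*

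*Proof.* We first build a directed instance, in which a vertex counts only its active in-neighbors.

- Each input has one copy. Each gate with threshold $\theta$ has $r$ copies, each with threshold $r\theta$.
- A wire of weight $\omega$ from $g$ to $g'$ becomes $\omega r$ *relays*. Each relay has an arc from every copy of $g$ and an arc to every copy of $g'$. Its threshold equals its indegree.
- Each input has an arc from every copy of the output gate, and has threshold $r$.

An accepted set activates all copies of the true gates, including the output, and then all inputs. Every gate is true on the all-ones input, because the CSP is satisfiable. So every vertex is activated, and $opt\le K^h$.

Conversely, let $S$ be a target set with $|S|<r$, and suppose that $\Gamma_h$ rejects the set of inputs in $S$. Evaluate the circuit on that set. Let $Q$ consist of $S$, all copies of true gates, and all relays on wires leaving true gates or true inputs.

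Every false gate or input has a copy outside $Q$. Hence every relay or input outside $Q$ has an in-neighbor outside $Q$, so $Q$ does not meet its threshold. A copy of a false gate with threshold $\theta$ has at most $r(\theta-1)+|S|<r\theta$ in-neighbors in $Q$. Thus activation never leaves $Q$. Since some copy of the output lies outside $Q$, this is a contradiction.

To remove directions, use the known one-way gadget [3, 8]. Replace each arc $(u,v)$ by new vertices $x,y_1,y_2,z$ with thresholds $1,1,1,2$ and edges $ux,xy_1,xy_2,y_1z,y_2z,zv$. The vertex $u$ activates all four, so a selected new vertex can be replaced by $u$. If no new vertex is selected, none of the four becomes active before $u$, and the gadget acts exactly as the arc.

Finally, $\Gamma_h$ has a tree decomposition with bags of size $O(K^2)$. Each copy of $\Gamma_1$ gets a bag with its own gates and those of its parent copy. Each input gets a leaf bag containing it and the gates of its copy. Replace every gate by its $r$ copies, and add the copies of the output to all bags. For each relay, attach a bag consisting of the relay and a bag that covers its wire. For each gadget, attach a bag of six vertices. The width is $O(rK^2)$. ∎

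*Proof of Theorem 4.* We may assume that $K$ is large, since otherwise brute force solves the CSP in polynomial time. Apply Lemma 19 with $h=\lceil K^{1-\eta}\rceil$. Add a disjoint clique with thresholds $0$, so that the treewidth and the width of the decomposition both equal some $w=\Theta(rK^2)$.

Then $\log w=(1+o(1))h\log K$ and $\log\log w\ge(1-\eta)\log K$. By the choice of $\eta$,
$$w^{(1-\delta)/\log\log w}\le2^{(1+o(1))(1-\delta)h/(1-\eta)}\le(2-\eta)^h.$$
An FPT algorithm with this ratio returns a target set of size at most $((2-\eta)K)^h<r$. Lemmas 19 and 18 turn it into a good assignment. The total time is $f(k)N^{O(k^{1-\eta})}$, contradicting Theorem 17. ∎

## A Proof of Lemma 8

Assume $E\ne\emptyset$ and put $p'=p/3$. Given positive edge weights $\omega$, we first find one set $F$ with $\omega(F)\le p'\omega(E)$, together with a suitable decomposition of $G-F$.

Let $\mu(v)=\omega(E)/n+\sum_{e\ni v}\omega(e)$. Then $\mu(V)=3\omega(E)$ and $\mu(v)\ge\mu(V)/(3n)$. Put $\gamma=p'/(3\log(3n))$ and $r=\lceil\log(3n)/\gamma\rceil$.

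**The recursion.** A call receives a connected vertex set $U$ and a family $\mathcal Q$ of disjoint vertex sets outside $U$. The members of $\mathcal Q$ are pairwise adjacent in $G$, and each induces a connected graph of radius at most $2r$. Every edge leaving $U$ lies in $F$ or ends in a member of $\mathcal Q$. We start with $F=\emptyset$ and with $\mathcal Q=\emptyset$ on each component of $G$.

A call first discards the members of $\mathcal Q$ that have no neighbor in $U$. There are then two cases.

*Case 1: $G[U]$ has diameter at most $2r$.* Choose $x\in U$. For each member of $\mathcal Q$, take a shortest path in $G[U]$ from $x$ to a neighbor of that member. Let $Q$ consist of $x$ and these paths. Add $Q$ to $\mathcal Q$, and recurse on the components of $G[U\setminus Q]$.

*Case 2: the diameter exceeds $2r$.* There are two disjoint balls of radius $r$ in $G[U]$. So for some $x\in U$, the balls $N_i$ of radius $i$ around $x$ satisfy $\mu(N_r)\le\mu(U)/2$. Some $i<r$ has
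$$\omega(E[N_i,U\setminus N_i])\le\gamma\mu(N_i).$$
Otherwise $\mu(N_{i+1})>(1+\gamma)\mu(N_i)$ for all $i<r$, which would give $\mu(N_r)>3n\mu(x)\ge\mu(V)$. Add these edges to $F$, and recurse on $N_i$ and on the components of $G[U\setminus N_i]$.

The sets $U$ are distinct and form a laminar family, so there are $O(n)$ calls.

**Weight of $F$.** In Case 2, charge $\gamma\mu(v)$ to each $v\in N_i$. With each charge, the measure of the set $U$ containing $v$ at least halves. So $v$ is charged at most $\log(3n)$ times, and $\omega(F)\le\gamma\log(3n)\mu(V)=p'\omega(E)$.

**The decomposition.** Give each call the bag $\bigcup\mathcal Q$, taken after its updates. Every vertex enters a set $Q$ in exactly one call and stays in the descendant bags until $Q$ is discarded. Its bags therefore form a subtree.

Let $uv\notin F$, and suppose $u$ enters a set $Q$ no later than $v$ does. At that moment $v$ is in the same set $U$. The set $Q$ is kept in all later calls whose set $U$ contains $v$, so some bag contains both vertices. Joining the recursion trees of the components of $G$ gives a tree decomposition of $G-F$.

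The family $\mathcal Q$ is a clique minor of depth $2r$. Hence $|\mathcal Q|\le h:=2a(2r+1)^b+1$. Each member has at most $2rh+1$ vertices, so the bags have size at most $h(2rh+1)=(a\log(2n)/p)^{O(1)}$.

**The list.** We use multiplicative weights. Start with unit weights and run the procedure $L=\lceil2\log n/p'\rceil$ times. After each run, list $F$ and double the weights of its edges. The final total weight is at most $n^2(1+p')^L$. An edge listed $x$ times has weight $2^x$, so
$$x\le2\log n+L\log(1+p')\le3p'L=pL.\qquad∎$$

## B The CVC Algorithm of Theorem 2

We apply the rounding approach of [9, 19] to the penalty $\Phi$. By [6], we may use a nice decomposition with bags of size at most $\tau=O(w)$ and height $h_0=O(w\log n)$. For $\epsilon\in(0,1]$, put $\eta=\epsilon/(4\tau h_0)$.

A *record* at $\alpha$ is an orientation of the edges with an endpoint in $Y_\alpha$. Its cost is $k=\sum_{v\in Y_\alpha}\phi_v(D^-(v))$. As observed in [9], $D^+(x)\le k$ for every $x\in X_\alpha$, because each out-neighbor of $x$ costs at least one. The *type* of a record consists of $k$ and, if $k>0$, the numbers $\lfloor D^+(x)/(\eta k)\rfloor$ for $x\in X_\alpha$. There are $O(n^2)(1+1/\eta)^\tau$ types.

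We generate candidates bottom-up. A leaf has the empty record, and an introducing node copies the table of its child. A join node takes all unions of one record from each child. A node forgetting $v$ extends each record of its child by all orientations of $E[\{v\},X_\alpha]$. Every node keeps one candidate of each type that occurs.

For the analysis, start with an optimal orientation and process the heights $h=1,\dots,h_0$ in order. Its restriction to each node $\alpha$ of height $h$ is then a candidate, of some cost $k_\alpha$. Replace it by the stored record of the same type.

For incomparable nodes $\alpha$ and $\alpha'$ we have $Y_\alpha\cap V_{\alpha'}=\emptyset$, so these replacements do not interfere with one another. The cost of each $Y_\alpha$ is unchanged. The indegrees of all other vertices change by at most $\tau\eta\sum_\alpha k_\alpha\le\tau\eta\Phi$ in total. Each height therefore multiplies $\Phi$ by at most $1+2\tau\eta$.

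The root table thus contains an orientation with
$$\Phi\le(1+2\tau\eta)^{h_0}opt\le e^{\epsilon/2}opt\le(1+\epsilon)opt.$$
Apply Lemma 6 to its cheapest record. The running time is $(w\log n/\epsilon)^{O(w)}n^{O(1)}$, which is $w^{O(w)}n^{O(1)}$ for $\epsilon=n^{-1/w}$. ∎
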